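\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of Maximal Recoverability for Universal Locally Repairable Codes via Root Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universal locally repairable codes (LRCs) of Mart{\'i}nez-Pe\~{n}as and Kschischang are revisited. For $g$ local groups with localities at most $r$, these codes exist over $\F_{q^m}$ whenever $q>g$ and $m\geq r$, and they are maximally recoverable for every choice of local linear codes over $\F_q$. A short, self-contained proof of this theorem is given, for the same codes and all parameters. Its difficult part, that linearized Reed-Solomon codes have maximum sum-rank distance, is usually derived from the theory of skew polynomials. Here it follows from two applications of the fact that a non-zero ordinary polynomial has no more roots than its degree. The proof also shows that the codes are subfield subcodes of rescaled Gabidulin-based LRCs.
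\end{abstract}

\section{Introduction} \label{sec intro}

\IEEEPARstart{S}{torage} systems that spread data over many nodes have to replace failed nodes cheaply, and also have to survive the rare failure of many nodes at once. \textit{Locally repairable codes} (LRCs) \cite{gopalan} meet both needs by protecting small groups of nodes with local codes and adding some global parities. An LRC is \textit{maximally recoverable} (MR), or \textit{partial MDS}, if the only erasure patterns it fails to correct are those that defeat every code of the same size with the same local constraints \cite{blaum, gopalan-MR}.

MR-LRCs can be obtained by encoding first with a Gabidulin code \cite{delsarte, gabidulin} and then with the local codes \cite{rawat, calis}. The analysis is a count of the roots of a polynomial, but $g$ groups of locality $r$ call for a field of size $q^{gr}$, where $\F_q$ is the field of the local codes. Mart{\'i}nez-Pe\~{n}as and Kschischang \cite{MK} lowered this size to $q^r$, for any $q>g$, by using a \textit{linearized Reed-Solomon code} \cite{linearizedRS} as the outer code. Their construction allows unequal localities and local distances. It is also \textit{universal}, in that one outer code serves for all local linear codes.

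Their proof has two parts. One derives maximal recoverability from the assumption that the outer code has \textit{maximum sum-rank distance} (MSRD). The other is that linearized Reed-Solomon codes are MSRD. This second part holds the difficulty. It is quoted from \cite{linearizedRS}, and rests on the work of Lam and Leroy on roots of skew polynomials \cite{lam, lam-leroy}. Later constructions of MR-LRCs quote it too \cite{cai} or develop that theory afresh \cite{GG}, and recent surveys also explain it through skew polynomials \cite{gorla, BG}.

In this work, we show that the root count used for Gabidulin codes already proves the theorem of \cite{MK}. Let $\gamma$ be the primitive element of $\F_{q^m}$ that defines the outer code, and adjoin an element $\theta$ with $\theta^{q-1}=\gamma$. When the $i$th block of a codeword is multiplied by $\theta^{i-1}$, its symbols become values of one ordinary polynomial, common to all blocks, at points that are linearly independent over $\F_q$. This gives the following:

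1) A proof in a few lines that linearized Reed-Solomon codes are MSRD (Lemma \ref{lemma theta} and Theorem \ref{th MSRD}). It involves no skew polynomials, no conjugacy classes and no induction on the degree.

2) A complete proof of the main theorem \cite[Th. 2]{MK} and of its extension to arbitrary local linear codes \cite[Th. 3, Cor. 7]{MK}, including non-linear outer codes. We assume only linear algebra and the basic properties of finite fields.

3) A description of the codes in \cite{MK} as subfield subcodes of those in \cite{rawat, calis}, after one rescaling per local group (Proposition \ref{prop subfield}).

The codes and the theorems in Items 1 and 2 are due to \cite{linearizedRS, MK}. Our contribution is the proof in Item 1; the passage from MSRD to MR is a shortened form of the one in \cite{MK}. The closest earlier work known to us is by Pratihar and Randrianarisoa \cite{PR}, who recover linearized Reed-Solomon codes from rank-metric codes over a rational function field.

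Section \ref{sec sum-rank} proves the MSRD property. Section \ref{sec construction} states the construction and the main theorem, and Section \ref{sec local codes} completes its proof. Section \ref{sec comparisons} relates the argument to earlier codes and proofs, and Section \ref{sec conclusion} contains closing remarks.

\subsection*{Notation}

Throughout, $q$ is a prime power, $\F=\F_{q^m}$ and $[n]=\{1,2,\ldots,n\}$. For $\mathcal{R}\subseteq[n]$, the matrix $A|_\mathcal{R}$ consists of the columns of $A$ indexed by $\mathcal{R}$, and $\mathcal{C}_\mathcal{R}$ is the projection of a code $\mathcal{C}$ onto those coordinates. For an integer $1\leq k\leq n$, an $(n,k)$ \textit{code} is any subset of $\F^n$ of size $|\F|^k$, linear or not. It is \textit{MDS} if distinct codewords agree in at most $k-1$ coordinates. A code \textit{corrects the erasures outside} $\mathcal{R}$ if no two distinct codewords agree on $\mathcal{R}$.

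\section{Sum-rank Codes via Root Counting} \label{sec sum-rank}

In Subsection \ref{subsec metric}, we express the MSRD property as a bound on the dimension of a space of linear relations. In Subsection \ref{subsec LRS}, we prove that bound for linearized Reed-Solomon codes by turning each relation into a root of a polynomial.

\subsection{The Sum-rank Metric} \label{subsec metric}

Let $r_1,r_2,\ldots,r_g$ be positive integers with sum $N$. Vectors of length $N$ are split into blocks, $\mathbf{c}=(\mathbf{c}^{(1)},\ldots,\mathbf{c}^{(g)})$, where $\mathbf{c}^{(i)}=(c^{(i)}_1,\ldots,c^{(i)}_{r_i})$.

\begin{definition}[\textbf{Sum-rank weight and MSRD codes \cite{multishot, linearizedRS}}]
The sum-rank weight of $\mathbf{c}\in\F^N$ is
$$ \wt_{SR}(\mathbf{c})=\sum_{i=1}^g \dim_{\F_q}\langle c^{(i)}_1,\ldots,c^{(i)}_{r_i}\rangle_{\F_q}. $$
An $(N,k)$ code is MSRD if $\wt_{SR}(\mathbf{c}-\mathbf{d})\geq N-k+1$ for all distinct codewords $\mathbf{c}$ and $\mathbf{d}$.
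\end{definition}

Some two codewords share their first $k-1$ symbols, so the minimum sum-rank distance is then exactly $N-k+1$, which is the definition used in \cite{MK}.

For $\mathbf{c}\in\F^N$, we collect the $\F_q$-linear relations that hold inside the blocks in the space
$$ Z(\mathbf{c})=\Big\{\mathbf{v}\in\F_q^N \;\Big|\; \sum_{j=1}^{r_i} v^{(i)}_j c^{(i)}_j=0 \textrm{ for all } i\in[g]\Big\}. $$
By rank-nullity in each block, $\dim Z(\mathbf{c})=N-\wt_{SR}(\mathbf{c})$. Hence an $(N,k)$ code is MSRD if, and only if,
\begin{equation}
\dim Z(\mathbf{c}-\mathbf{d})\leq k-1 \quad \textrm{for all distinct codewords } \mathbf{c},\mathbf{d}.
\label{eq MSRD}
\end{equation}

\subsection{Linearized Reed-Solomon Codes are MSRD} \label{subsec LRS}

Suppose that $q>g$, $m\geq\max_i r_i$ and $1\leq k\leq N$. Let $\gamma$ be any primitive element of $\F$, and let $\beta_1,\ldots,\beta_m$ be any basis of $\F$ over $\F_q$. The next definition is \cite[Def. 3]{MK} with the entries of the generator matrix written out.

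\begin{definition}[\textbf{Linearized Reed-Solomon codes \cite{linearizedRS}}] \label{def LRS}
The linearized Reed-Solomon code is the image of the linear map that sends $(f_0,\ldots,f_{k-1})\in\F^k$ to the vector $\mathbf{c}\in\F^N$ with symbols
\begin{equation}
c^{(i)}_j=\sum_{\ell=0}^{k-1} f_\ell\, \gamma^{(i-1)\frac{q^\ell-1}{q-1}}\, \beta_j^{q^\ell}, \qquad i\in[g],\ j\in[r_i].
\label{eq LRS}
\end{equation}
\end{definition}

Choose $\theta$ in a finite extension of $\F$ such that
$$ \theta^{q-1}=\gamma. $$
This element appears only in the analysis; the code stays over $\F$. We need one classical fact about it (compare \cite[Th. 3.75]{lidl}), which we prove.

\begin{lemma} \label{lemma theta}
The elements $1,\theta,\ldots,\theta^{q-2}$ are linearly independent over $\F$.
\end{lemma}
\begin{proof}
Since $\gamma$ is primitive, $\lambda=\theta^{q^m-1}=\gamma^{(q^m-1)/(q-1)}\in\F$ has order $q-1$. The automorphism $z\mapsto z^{q^m}$ fixes each element of $\F$ and sends $\theta$ to $\lambda\theta$. So a polynomial over $\F$ that vanishes at $\theta$ vanishes at the $q-1$ distinct points $\theta,\lambda\theta,\ldots,\lambda^{q-2}\theta$. If its degree is at most $q-2$, it is zero.
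\end{proof}

We can now prove the result that \cite{MK} quotes from \cite[Th. 4]{linearizedRS}.

\begin{theorem} \label{th MSRD}
The code in Definition \ref{def LRS} is a linear $(N,k)$ MSRD code.
\end{theorem}
\begin{proof}
Let $\mathbf{c}$ encode a non-zero message $(f_0,\ldots,f_{k-1})$, and consider the ordinary polynomial $f(x)=\sum_{\ell=0}^{k-1}f_\ell x^{q^\ell}$. Since $\theta^{q^\ell}=\theta\,\gamma^{(q^\ell-1)/(q-1)}$, equation (\ref{eq LRS}) says that
\begin{equation}
f(\theta^{i-1}\beta_j)=\theta^{i-1}c^{(i)}_j .
\label{eq key}
\end{equation}
The map $z\mapsto f(z)$ is $\F_q$-linear. Therefore, every $\mathbf{v}\in Z(\mathbf{c})$ gives a root of $f$:
$$ f\Big(\sum_{i=1}^g\theta^{i-1}\sum_{j=1}^{r_i}v^{(i)}_j\beta_j\Big)=\sum_{i=1}^g\theta^{i-1}\sum_{j=1}^{r_i}v^{(i)}_jc^{(i)}_j=0. $$
Distinct vectors $\mathbf{v}$ give distinct roots. Indeed, by Lemma \ref{lemma theta} and $g\leq q-1$, the root determines each sum $\sum_j v^{(i)}_j\beta_j\in\F$, and this sum determines $\mathbf{v}^{(i)}$. As $f\neq0$, we get
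$$ q^{\dim Z(\mathbf{c})}\leq\deg f\leq q^{k-1}. $$
In particular $\mathbf{c}\neq\mathbf{0}$, because $\dim Z(\mathbf{0})=N\geq k$. So the code has dimension $k$, and it satisfies (\ref{eq MSRD}) by linearity.
\end{proof}

\begin{example}
Let $q=3$, $m=g=r_1=r_2=k=2$ and $(\beta_1,\beta_2)=(1,\gamma)$, so that $\theta^2=\gamma$. In terms of the generator matrix, (\ref{eq key}) reads
$$ \left(\begin{array}{cc|cc} 1&\gamma&1&\gamma\\ 1&\gamma^3&\gamma&\gamma^4\end{array}\right)\diag(1,1,\theta,\theta)=\left(\begin{array}{cc|cc} 1&\theta^2&\theta&\theta^3\\ 1&\theta^6&\theta^3&\theta^9\end{array}\right). $$
On the right, the first row is a basis of $\F_{81}$ over $\F_3$ and the second row lists its cubes.
\end{example}

\section{The Construction of MR-LRCs and the Main Theorem} \label{sec construction}

This section states the definitions, the construction and the main theorem of \cite{MK}. The theorem is proved in the next section.

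\begin{definition}[\textbf{Localities and maximal recoverability \cite[Defs. 4, 5]{MK}}] \label{def MR}
Let $\Gamma_1,\ldots,\Gamma_g$ partition $[n]$, and let $r_i,\delta_i\geq1$ be integers. A code $\mathcal{C}\subseteq\F^n$ has $(\Gamma_i,r_i,\delta_i)_{i=1}^g$-localities if, for each $i$, we have $|\Gamma_i|\leq r_i+\delta_i-1$ and distinct words of $\mathcal{C}_{\Gamma_i}$ differ in at least $\delta_i$ coordinates. Such a code is maximally recoverable if $\mathcal{C}_\Delta$ is MDS for every set $\Delta$ obtained from $[n]$ by deleting exactly $\delta_i-1$ elements of each $\Gamma_i$.
\end{definition}

\begin{construction}[\textbf{\cite[Constr. 1]{MK}}] \label{construction}
Given positive integers $g$, $r_1,\ldots,r_g$, $\delta_1,\ldots,\delta_g$ and $k\leq N=\sum_i r_i$, take any prime power $q>g$ and any $m\geq\max_i r_i$. Put $n_i=r_i+\delta_i-1$ and $n=\sum_i n_i$.
\begin{enumerate}
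\item \textit{Outer code}: Let $\mathcal{C}_{out}\subseteq\F^N$ be any $(N,k)$ MSRD code. By Theorem \ref{th MSRD}, Definition \ref{def LRS} gives an explicit one.
\item \textit{Local codes}: For each $i\in[g]$, let $A_i$ be any $r_i\times n_i$ generator matrix of an $r_i$-dimensional linear MDS code over a subfield $\F_{q_i}\subseteq\F_q$.
\item \textit{Global code}: Set $\mathcal{C}_{glob}=\mathcal{C}_{out}A\subseteq\F^n$, where $A=\diag(A_1,\ldots,A_g)$.
\end{enumerate}
The $i$th local group $\Gamma_i\subseteq[n]$ indexes the columns of $A$ that pass through $A_i$.
\end{construction}

\begin{theorem}[\textbf{\cite[Th. 2]{MK}}] \label{th main}
The global code in Construction \ref{construction} is a maximally recoverable $(n,k)$ code with $(\Gamma_i,r_i,\delta_i)_{i=1}^g$-localities.
\end{theorem}

Reed-Solomon codes can serve as local codes once $q\geq\max_i n_i$. Thus explicit MR-LRCs exist over a field of size $q^{\max_i r_i}$ for every prime power $q\geq\max\{g+1,n_1,\ldots,n_g\}$ and every dimension $k\leq N$.

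\section{Maximal Recoverability for Arbitrary Local Linear Codes} \label{sec local codes}

In Subsection \ref{subsec patterns}, we find the correctable erasure patterns without assuming that the local codes are MDS. In Subsection \ref{subsec MDS}, we deduce Theorem \ref{th main}.

\subsection{Correctable Erasure Patterns} \label{subsec patterns}

Let $\mathcal{C}_{out}$ be any $(N,k)$ code, and let $A_i\in\F_q^{r_i\times n_i}$ be any matrices of rank $r_i$. Define $n$, $A$, $\Gamma_i$ and $\mathcal{C}_{glob}=\mathcal{C}_{out}A$ as above. Since $A$ has rank $N$, the global code is an $(n,k)$ code. For $\mathcal{R}\subseteq[n]$, the rank of $A|_\mathcal{R}$ is the sum of the ranks of its $g$ diagonal blocks, and it is the same over $\F_q$ and over $\F$.

\begin{theorem}[\textbf{\cite[Th. 3]{MK}}] \label{th patterns}
Let $\mathcal{R}\subseteq[n]$.
\begin{enumerate}
\item If $\Rk(A|_\mathcal{R})<k$, then $\mathcal{C}_{glob}$ does not correct the erasures outside $\mathcal{R}$.
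\item If $\Rk(A|_\mathcal{R})\geq k$ and $\mathcal{C}_{out}$ is MSRD, then $\mathcal{C}_{glob}$ corrects the erasures outside $\mathcal{R}$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) The projections of the $|\F|^k$ codewords lie in the row space of $A|_\mathcal{R}$ over $\F$, which has fewer than $|\F|^k$ elements.

2) Let $\mathbf{c},\mathbf{d}\in\mathcal{C}_{out}$ satisfy $(\mathbf{c}-\mathbf{d})A|_\mathcal{R}=\mathbf{0}$. Each column of $A|_\mathcal{R}$ has entries in $\F_q$, is supported on a single block and is orthogonal to $\mathbf{c}-\mathbf{d}$. It therefore belongs to $Z(\mathbf{c}-\mathbf{d})$. Hence $\dim Z(\mathbf{c}-\mathbf{d})\geq k$, and $\mathbf{c}=\mathbf{d}$ by (\ref{eq MSRD}).
\end{proof}

Following \cite[Def. 8]{MK}, call $\mathcal{C}_{glob}$ \textit{MR for the local codes generated by} $A_1,\ldots,A_g$ if it corrects the erasures outside every $\mathcal{R}$ with $\Rk(A|_\mathcal{R})\geq k$. The universality of the construction, and its converse, now follow.

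\begin{corollary}[\textbf{\cite[Cor. 7]{MK}}] \label{cor universal}
The code $\mathcal{C}_{out}A$ is MR for every choice of $A_1,\ldots,A_g$ if, and only if, $\mathcal{C}_{out}$ is MSRD. In particular, for $q>g$ and $m\geq\max_i r_i$, the outer code in Definition \ref{def LRS} gives an MR-LRC over $\F_{q^m}$ for all local linear codes over $\F_q$ of dimensions $r_1,\ldots,r_g$.
\end{corollary}
\begin{proof}
By Theorems \ref{th MSRD} and \ref{th patterns}, only the necessity of the MSRD property remains. Suppose that $\mathbf{c}\neq\mathbf{d}$ violate (\ref{eq MSRD}). By its definition, $Z(\mathbf{c}-\mathbf{d})$ is a product of subspaces $Z_i\subseteq\F_q^{r_i}$. Let $A_i\in\F_q^{r_i\times r_i}$ be invertible, with a basis of $Z_i$ as its first columns, and let $\mathcal{R}$ index all these basis columns. Then $\Rk(A|_\mathcal{R})=\dim Z(\mathbf{c}-\mathbf{d})\geq k$, yet the distinct codewords $\mathbf{c}A$ and $\mathbf{d}A$ agree on $\mathcal{R}$.
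\end{proof}

\subsection{MDS Local Codes} \label{subsec MDS}

\begin{proof}[Proof of Theorem \ref{th main}]
Since $A_i$ generates an MDS code, any $r_i$ of its columns form a matrix that is invertible over $\F_{q_i}$, hence over $\F$. The words of $(\mathcal{C}_{glob})_{\Gamma_i}$ have the form $\mathbf{u}A_i$ with $\mathbf{u}\in\F^{r_i}$. So two distinct ones agree in at most $r_i-1$ of their $r_i+\delta_i-1$ coordinates, and the code has the stated localities.

Now let $\Delta$ be as in Definition \ref{def MR}. It keeps $r_i$ columns of each $A_i$, so $A|_\Delta$ is invertible. Thus $\Rk(A|_\mathcal{R})=k$ for every $\mathcal{R}\subseteq\Delta$ of size $k$. By Theorem \ref{th patterns}, distinct codewords of $\mathcal{C}_{glob}$ agree in at most $k-1$ coordinates of $\Delta$. Hence $(\mathcal{C}_{glob})_\Delta$ is an $(N,k)$ MDS code.
\end{proof}

\section{Comparisons with Earlier Codes and Proofs} \label{sec comparisons}

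The proof is complete, and does not depend on this section. We first use (\ref{eq key}) to relate the codes of \cite{MK} to their predecessors, and then discuss other proofs of Theorem \ref{th MSRD}.

\subsection{Relation with Gabidulin-based LRCs}

By Lemma \ref{lemma theta}, the field $\mathbb{L}=\F(\theta)$ has $q^{m(q-1)}$ elements, and the $N$ points $\theta^{i-1}\beta_j$ are linearly independent over $\F_q$. Evaluating the polynomials $\sum_{\ell<k}f_\ell x^{q^\ell}$, with $f_\ell\in\mathbb{L}$, at these points gives a Gabidulin code $\mathcal{G}\subseteq\mathbb{L}^N$. Then $\mathcal{G}A$ is an LRC of the kind built in \cite{rawat, calis}.

\begin{proposition} \label{prop subfield}
Let $\mathcal{C}_{out}$ be the code in Definition \ref{def LRS}. Let $\mathcal{G}^\prime\subseteq\mathbb{L}^n$ be obtained from $\mathcal{G}A$ by dividing the symbols in $\Gamma_i$ by $\theta^{i-1}$, for each $i\in[g]$. Then $\mathcal{C}_{glob}=\mathcal{G}^\prime\cap\F^n$.
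\end{proposition}
\begin{proof}
Let $D\in\F^{k\times N}$ be the matrix of the map (\ref{eq LRS}). Identity (\ref{eq key}) also holds for messages in $\mathbb{L}^k$, and scaling the $i$th block commutes with multiplying it by $A_i$. Hence $\mathcal{G}^\prime=\{\mathbf{f}DA\mid\mathbf{f}\in\mathbb{L}^k\}$. The matrix $DA\in\F^{k\times n}$ has rank $k$, so it has a right inverse over $\F$. Therefore $\mathbf{f}DA\in\F^n$ if, and only if, $\mathbf{f}\in\F^k$.
\end{proof}

\begin{example}
For $g=7$, $r_i=m=6$ and $q=8$, \cite[Ex. 1]{MK} contrasts the global field $\F_{2^{18}}$ with the field $\F_{2^{126}}$ needed by a Gabidulin outer code. These are exactly $\F$ and $\mathbb{L}$. For the evaluation points above, the code over the small field lies inside the rescaled code over the large one.
\end{example}

\subsection{Comparison with Proofs from the Literature}

The original proof of Theorem \ref{th MSRD} in \cite{linearizedRS} passes from the sum-rank metric to a metric defined by skew polynomials, and uses the description of P-independent sets by conjugacy classes from \cite{lam, lam-leroy}. The treatments in \cite{GG, gorla, caruso, neri} also work in the skew polynomial ring, and the algebraic-geometric approach of \cite{berardini} uses reduced norms. Even in its most elementary form, the skew polynomial argument removes one root at a time. It needs right division by a linear factor, a product rule to follow the remaining roots, and a check that they stay independent, both in the conjugacy class of the removed root and in the other classes. One must also show that $1,\gamma,\ldots,\gamma^{g-1}$ are pairwise non-conjugate. In our proof, Lemma \ref{lemma theta} takes the place of this last step, and the degree bound for $f$ replaces all the others.

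The idea of lifting a linearized Reed-Solomon code to a rank-metric code over a larger field appears in the work of Pratihar and Randrianarisoa \cite[Sec. 6]{PR}. They use the rational function field $\F(t)$, with an automorphism $\varphi$ that raises constants to the $q$th power and sends $t$ to $\gamma t$. Bounding the kernel of $\sum_\ell f_\ell\varphi^\ell$ there requires a Moore-type independence criterion for $\varphi$, together with linear independence over the fixed field of $\varphi$. Our $\theta$ can be viewed as a value of $t$ at which $\varphi$ becomes the Frobenius map, since $\theta^q=\gamma\theta$. At this value, the fixed field is $\F_q$ and the operator is an ordinary polynomial, so its kernel is bounded by its degree.

The individual ingredients also have precedents. Counting the roots of $\sum_\ell f_\ell x^{q^\ell}$ is the classical argument for Gabidulin codes \cite{delsarte, gabidulin}. With a multiplier in $\F$ in place of $\theta^{i-1}$, identity (\ref{eq key}) is the known link between skew and linearized evaluation; see \cite{liu, linearizedRS}, and \cite{astore} for its use in rescaling blocks. Roots of skew polynomials and of the associated linearized polynomials in extension fields are studied in \cite{leborgne, baumbaugh}. Evaluation points $\alpha$ for which $f(\alpha)/\alpha$ falls in a subfield were used for subspace codes by Mahdavifar and Vardy \cite{MV}. To our knowledge, these ingredients had not been combined into the proof in Subsection \ref{subsec LRS}.

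\section{Conclusion} \label{sec conclusion}

We have proved the theorem of Mart{\'i}nez-Pe\~{n}as and Kschischang from first principles, with the same codes, field sizes and freedom in the local codes. After adjoining a $(q-1)$th root of a primitive element, one root count shows that the evaluation points are independent, and a second one gives the MSRD property. Maximal recoverability then follows by linear algebra.

The argument is specific to finite fields and the map $z\mapsto z^q$, which is the setting of \cite{MK}. It does not cover the linearized Reed-Solomon codes over general division rings that are also treated in \cite{linearizedRS}.

\end{document}
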